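\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ass}[theo]{Assumption}
\newtheorem{notation}[theo]{Notation}
\newtheorem{rem}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\sgn}{sgn}

\title{A Direct Proof of the Nonlocal Approximation Principle\\
for Scalar Conservation Laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Keimer and Pflug that
nonlocal conservation laws with two one-sided monotone kernels converge
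weak-star to the local entropy solution. The primitive of a nonlocal solution is
constant along characteristics. A parabola carried by one characteristic is
therefore a test function for the primitive of the entropy solution, and this
bounds the distance between the two primitives. The argument applies directly to
bounded weak solutions. It needs no smooth approximate solutions, no
compactness, and no existence or uniqueness theorem for Hamilton--Jacobi
equations. It also gives the square-root rate of convergence without convexity
of the flux.
\end{abstract}

\noindent\textbf{Keywords:} nonlocal conservation laws, singular limit, entropy
solutions, characteristics, rate of convergence

\section{Introduction and Problem Statement}
We consider the entropy solution of
\begin{equation}\label{eq:local}
\partial_t q+\partial_x f(q)=0\quad\text{on }(0,T)\times\R,
\qquad q(0,\cdot)=q_0\in L^\infty(\R;\R_{\ge0}),
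\end{equation}
and its approximation by the nonlocal conservation law
\begin{equation}\label{eq:nonlocal}
\begin{gathered}
\partial_t u+\partial_x\big(u\,V(\W_-[u],\W_+[u])\big)=0
\quad\text{on }(0,T)\times\R,\qquad u(0,\cdot)=q_0,\\
\W_\pm[u](t,x)\coloneqq\int_0^\infty\kappa_\pm(z)\,u(t,x\pm z)\dd z .
\end{gathered}
\end{equation}
The kernels $\kappa_\pm$ are nonincreasing probability densities on
$(0,\infty)$. The velocity $V$ is nondecreasing in its first argument and
nonincreasing in its second, and $f(s)=sV(s,s)$. Keimer and Pflug
\cite[Thm.~4.5]{KP26} proved that $u$ and $\W_\pm[u]$ converge weak-star to $q$
as both kernels concentrate at the origin. (Their kernels are
$\gamma_-(z)=\kappa_-(z)$ and $\gamma_+(-z)=\kappa_+(z)$.)

We prove this theorem, under the same hypotheses, from one inequality for a
fixed pair of kernels. If $U$ and $Q$ are the primitives of $u$ and $q$,
$M=\|q_0\|_{L^\infty}$, and $\Lambda$ is a Lipschitz constant of $V$ on
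$[0,M]^2$, then
\[
|U-Q|\le\frac{M^2\eps}{2}
+TM\Lambda\int_0^\infty(\kappa_-+\kappa_+)(z)\min\{M,z/\eps\}\dd z
\qquad\text{for every }\eps>0 .
\]
For fixed $\eps$, the integral vanishes in the singular limit. Beyond the
definitions of the two solutions, the proof uses only basic real analysis and
the Picard--Lindel\"of theorem. In particular, we prove the nonlocal maximum
principle and the one fact about entropy solutions that we need.

\subsection{Earlier Approaches to the Singular Limit}
For general kernels the singular limit can fail \cite{CCS19}. For one-sided
monotone kernels, we distinguish three approaches.

\textbf{The first approach} obtains strong compactness from total variation or
one-sided Lipschitz bounds, for a single kernel and a monotone velocity. It
covers monotone data \cite{KP19}, exponential kernels \cite{BS20,CCDKP23}, and
convex kernels \cite{CCMS23}. See \cite{BP26} for a recent extension to a
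related model.

\textbf{The second approach} uses compensated compactness. In \cite{CDH25}, it
handles data of unbounded variation and certain nonconvex kernels, again for a
single kernel.

\textbf{The third approach} is that of \cite{KP26}, the work closest to ours and
the only proof of the full theorem that we know. There, the nonlocal solutions
are replaced by smooth ones by means of regularity and stability results. A
subsequence of their primitives converges by the Arzel\`a--Ascoli theorem. By
following extremal points along this subsequence and smoothing the kernels, the
limit is shown to be a viscosity solution of $\partial_tQ+f(\partial_xQ)=0$. It
is then identified through the uniqueness theorem for viscosity solutions and
their equivalence with entropy solutions, which is obtained by vanishing
viscosity.

We take two ideas from \cite{KP26}: passing to primitives, and using the
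monotonicity of the kernels and of $V$ at a point of contact. All the steps just
listed are replaced by a single doubling of the space variable. Doubling with a
quadratic penalty, and its use for square-root error bounds, are due to Crandall
and Lions \cite{CL83,CL84}. The use of characteristics for nonlocal laws and the
maximum principle for monotone kernels are also well known \cite{BG16,KP17}. The
simplification comes from letting one of the doubled variables follow a
characteristic. The nonsmooth function $U$ then drops out of the test function,
so that we need neither regularize $u$ nor double the time variable.

\subsection{Outline of the Paper}
The comparison of the primitives (Lemma~\ref{lem:comparison}) and the
convergence theorem (Theorem~\ref{theo:main}) are proved in
Section~\ref{sec:limit}. Section~\ref{sec:rate} reads off the rate of
convergence. As preparation, Section~\ref{sec:solutions} fixes the notions of
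solution and treats the characteristics of \eqref{eq:nonlocal}, and
Section~\ref{sec:HJ} turns the entropy condition into a pointwise inequality.

\section{Weak Solutions of Local and Nonlocal Conservation Laws}
\label{sec:solutions}
The following hypotheses are in force throughout.

\begin{ass}[datum, kernels, and velocity]\label{ass:general}
Let $T>0$ and $q_0\in L^\infty(\R;\R_{\ge0})$.
\begin{enumerate}
\item The kernels $\kappa_\pm\colon(0,\infty)\to\R_{\ge0}$ are bounded and
nonincreasing, with $\int_0^\infty\kappa_\pm=1$.
\item The velocity $V\in W^{1,\infty}_{\loc}(\R^2)$ satisfies $\partial_1V\ge0$
and $\partial_2V\le0$, and $f(s)=sV(s,s)$ for $s\in\R$.
\end{enumerate}
\end{ass}

In particular, $f$ is locally Lipschitz. Let $\Lambda_S$ be the Lipschitz
constant of $V$ on $[0,S]^2$, and write $r^+=\max\{r,0\}$. Changing one argument
at a time gives
\begin{equation}\label{eq:V}
V(a,b)-V(a',b')\le\Lambda_S\big((a-a')^++(b'-b)^+\big),
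\qquad a,b,a',b'\in[0,S].
\end{equation}
We set $M\coloneqq\|q_0\|_{L^\infty(\R)}$ and $\Lambda\coloneqq\Lambda_M$.

\begin{defi}[weak and entropy solutions]\label{defi:solutions}
A \textbf{weak solution} of \eqref{eq:local} or \eqref{eq:nonlocal} is a
function in $C([0,T];L^1_{\loc}(\R))\cap L^\infty((0,T)\times\R)$ that equals
$q_0$ at $t=0$ and satisfies the equation in distributions. A weak solution $q$
of \eqref{eq:local} is an \textbf{entropy solution} if
\begin{equation}\label{eq:entropy}
\iint|q-c|\,\partial_t\psi+\sgn(q-c)\big(f(q)-f(c)\big)\,\partial_x\psi
\dd x\dd t\ge0
\end{equation}
for all $c\in\R$ and all Lipschitz $\psi\ge0$ with compact support in
$(0,T)\times\R$.
\end{defi}

By mollification, it is equivalent to require \eqref{eq:entropy} for smooth
$\psi$ only. For the well-posedness of the two problems, see \cite{Kr70,Da16}
and \cite{KP17,KP26}, respectively. These results do not enter our proofs, which
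apply to any solutions in the sense of Definition~\ref{defi:solutions}.

\begin{notation}[velocity field and primitives]\label{notation}
Let $u$ be a weak solution of \eqref{eq:nonlocal}, let $q$ be the entropy
solution of \eqref{eq:local}, and put $v\coloneqq V(\W_-[u],\W_+[u])$. The two
equations say that the bounded fields $(-uv,u)$ and $(-f(q),q)$ are curl-free on
the strip. Hence there are unique Lipschitz functions $U,Q$ on $[0,T]\times\R$,
the \textbf{primitives}, with $U(0,0)=Q(0,0)=0$ and
\[
(\partial_tU,\partial_xU)=(-uv,u),\qquad
(\partial_tQ,\partial_xQ)=(-f(q),q)\qquad\text{a.e.}
\]
By continuity in time, $U(t,y)-U(t,x)=\int_x^yu(t,z)\dd z$ holds for every $t$,
and likewise for $Q$. In particular, $U(0,x)=Q(0,x)=\int_0^xq_0$.
\end{notation}

The monotonicity of the kernels is used only through the following classical
inequality.

\begin{lem}[Abel's inequality]\label{lem:abel}
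For $\kappa\in\{\kappa_-,\kappa_+\}$ and $g\in L^\infty((0,\infty))$,
\[
\int_0^\infty\kappa(z)g(z)\dd z\le
\|\kappa\|_{L^\infty}\,\sup_{h>0}\int_0^hg(z)\dd z .
\]
\end{lem}
\begin{proof}
For $0<s<\|\kappa\|_{L^\infty}$, the set $\{\kappa>s\}$ is an interval with
endpoints $0$ and $h(s)<\infty$. By Fubini's theorem, the left-hand side equals
$\int_0^{\|\kappa\|_{L^\infty}}\int_0^{h(s)}g(z)\dd z\dd s$.
\end{proof}

\begin{lem}[characteristics and maximum principle]\label{lem:char}
Let $u$ be a weak solution of \eqref{eq:nonlocal}.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Through every point of $[0,T]\times\R$ passes a curve $X\in C^1([0,T])$
with $X'(t)=v(t,X(t))$, and $U(t,X(t))$ is independent of $t$.
\item For every $t\in[0,T]$, we have $0\le u(t,\cdot)\le M$ a.e.
\end{enumerate}
\end{lem}
\begin{proof}
Put $S\coloneqq\|u\|_{L^\infty}$ and
$\Gamma\coloneqq\max_\pm\|\kappa_\pm\|_{L^\infty}$. By continuity in time,
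$|u(t,\cdot)|\le S$ a.e.\ for every $t$. For $x<y$ and $h>0$,
\[
\pm\int_0^h\big(u(t,y\pm z)-u(t,x\pm z)\big)\dd z
=\int_{x\pm h}^{y\pm h}u(t,z)\dd z-\int_x^yu(t,z)\dd z .
\]
The right-hand side is at most $\int_x^y(S-u(t,z))\dd z$, and its modulus is at
most $2S(y-x)$. By Lemma~\ref{lem:abel}, the functions $\W_\pm[u](t,\cdot)$ are
therefore $2\Gamma S$-Lipschitz and satisfy
\begin{equation}\label{eq:onesided}
\pm\big(\W_\pm[u](t,y)-\W_\pm[u](t,x)\big)\le
\Gamma\int_x^y\big(S-u(t,z)\big)\dd z .
\end{equation}
\begin{enumerate}[label=(\alph*),wide]
\item \textit{Characteristics:}
The functions $\W_\pm[u]$ are continuous in $t$, because $u$ is bounded,
$u\in C([0,T];L^1_{\loc})$, and $\kappa_\pm\in L^1\cap L^\infty$. So $v$ is
bounded, continuous, and uniformly Lipschitz in $x$. Its flow $\xi(t,a)$, with
$\xi(0,a)=a$, is $C^1$ in $t$ and increasing in $a$. By Gronwall's inequality,
$(t,a)\mapsto(t,\xi(t,a))$ is a bi-Lipschitz bijection of $[0,T]\times\R$. This
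map and its inverse preserve null sets, so the chain rule gives
\[
\tfrac{\mathrm d}{\mathrm dt}U(t,\xi(t,a))=(-uv+uv)(t,\xi(t,a))=0
\qquad\text{for a.e.\ }(t,a).
\]
Since $U(t,\xi(t,a))$ is Lipschitz in $(t,a)$, it is independent of $t$ for
every $a$.

\item \textit{Maximum principle:}
For $a<b$, let $x(t)=\xi(t,a)$ and $y(t)=\xi(t,b)$. At any time $t$, every
bounded open interval has the form $(x(t),y(t))$. By (a),
$\int_{x(t)}^{y(t)}u(t,z)\dd z=\int_a^bq_0\ge0$, and hence $u\ge0$. Now suppose
that $S>M$, and consider
\[
D(t)\coloneqq\int_{x(t)}^{y(t)}\big(S-u(t,z)\big)\dd z
=S\big(y(t)-x(t)\big)-\int_a^bq_0 .
\]
By \eqref{eq:V} and \eqref{eq:onesided},
$D'=S\big(v(t,y)-v(t,x)\big)\ge-2S\Lambda_S\Gamma D$. As $\xi$ is Lipschitz,
\[
D(t)\ge e^{-2S\Lambda_S\Gamma T}(S-M)(b-a)\ge\theta\,\big(y(t)-x(t)\big)
\]
with $\theta>0$ independent of $t,a,b$. Thus $0\le u\le S-\theta$ a.e., which
contradicts the definition of $S$.\qedhere
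\end{enumerate}
\end{proof}

\section{Entropy Solutions and a Hamilton--Jacobi Inequality}\label{sec:HJ}
The next lemma says that $Q$ is a viscosity supersolution. This is a part of the
classical correspondence between entropy and viscosity solutions
\cite{Ca92,KR02}, and it is known that one can argue directly from the defining
inequalities; see, e.g., \cite{AS06}. For the part we need, one test function
suffices.

\begin{lem}[the entropy condition at a point of contact]\label{lem:contact}
Let $\phi\in C^1((0,T)\times\R)$, and let $\phi-Q$ attain its maximum over
$(0,T)\times\R$ at $P_0$. Then
$\partial_t\phi(P_0)+f(\partial_x\phi(P_0))\ge0$.
\end{lem}
\begin{proof}
Put $c\coloneqq\partial_x\phi(P_0)$ and suppose that
$\partial_t\phi(P_0)+f(c)<0$. After subtracting $|P-P_0|^2$ and a constant from
$\phi(P)$, we may assume that $(\phi-Q)(P)\le-|P-P_0|^2$, with equality at
$P_0$. For $r>0$, let
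\[
\psi\coloneqq(r^2+\phi-Q)^+,\qquad\Omega\coloneqq\{\psi>0\}.
\]
The set $\Omega$ is open, $P_0\in\Omega\subset B_r(P_0)$, and $\nabla\psi=0$
a.e.\ outside $\Omega$. Define the bounded function
$\sigma\coloneqq(f(q)-f(c))/(q-c)$, with $\sigma\coloneqq0$ where $q=c$. If $r$
is small, then $\psi$ is admissible in \eqref{eq:entropy}, and by the continuity
of $\nabla\phi$,
\begin{equation}\label{eq:negative}
\partial_t\psi+\sigma\partial_x\psi
=\partial_t\phi+f(q)+\sigma(\partial_x\phi-q)
=\partial_t\phi+f(c)+\sigma(\partial_x\phi-c)<0\quad\text{a.e.\ in }\Omega .
\end{equation}
But \eqref{eq:entropy} reads
$\iint_\Omega|q-c|(\partial_t\psi+\sigma\partial_x\psi)\ge0$. Hence $q=c$ and
$\sigma=0$ a.e.\ in $\Omega$. Now \eqref{eq:negative} gives
$\iint\partial_t\psi<0$, which is impossible because $\psi$ has compact support.
\end{proof}

\section{The Singular Limit Problem}\label{sec:limit}
We first compare the two primitives for a fixed pair of kernels.

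\begin{lem}[comparison of the primitives]\label{lem:comparison}
For $\eps>0$, let
\[
\omega_\pm(\eps)\coloneqq\int_0^\infty\kappa_\pm(z)\min\{M,z/\eps\}\dd z,
\qquad\omega\coloneqq\omega_-+\omega_+ .
\]
Then, for all $(t,x)\in[0,T]\times\R$,
\begin{equation}\label{eq:comparison}
|U(t,x)-Q(t,x)|\le\tfrac12M^2\eps+tM\Lambda\,\omega(\eps).
\end{equation}
\end{lem}
\begin{proof}
It suffices to bound $U-Q$ from above. Indeed, $u(t,-x)$ and $q(t,-x)$ are
solutions in the sense of Definition~\ref{defi:solutions} for the datum
$q_0(-x)$, the velocity $(a,b)\mapsto-V(b,a)$, the flux $-f$, and the
interchanged kernels. This reflection preserves Assumption~\ref{ass:general} as
well as $M$, $\Lambda$, and $\omega$, and the new primitives are $-U(t,-x)$ and
$-Q(t,-x)$.

Let $L$ be the Lipschitz constant of $f$ on $[-1,M+1]$. Fix $\delta\in(0,1)$,
put $\lambda\coloneqq M\Lambda\omega(\eps)+L\delta$, and define on
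$[0,T)\times\R^2$
\[
\Psi(t,x,y)\coloneqq U(t,x)-Q(t,y)-\frac{(x-y)^2}{2\eps}-\lambda t
-\delta\Big(\sqrt{1+y^2}+\frac1{T-t}\Big).
\]
Since $U$ and $Q$ are Lipschitz and share an $M$-Lipschitz initial value, we
have $U(t,x)-Q(t,y)\le M|x-y|+Ct$ for some $C$. So $\Psi$ has compact superlevel
sets and attains its maximum at some $(t_0,x_0,y_0)$. Put
$p\coloneqq(x_0-y_0)/\eps$.

\begin{enumerate}[label=(\alph*),wide]
\item \textit{The velocity at the maximum point:}
The inequality $\Psi(t_0,x_0\pm h,y_0)\le\Psi(t_0,x_0,y_0)$ reads
\begin{equation}\label{eq:averages}
\pm\int_0^h\big(u(t_0,x_0\pm z)-p\big)\dd z\le\frac{h^2}{2\eps},\qquad h>0 .
\end{equation}
Divide by $h$ and let $h\to0$. Since $0\le u\le M$, we find $0\le p\le M$. Now
consider
\[
g_\pm(z)\coloneqq\pm\big(u(t_0,x_0\pm z)-p\big)-\min\{M,z/\eps\}.
\]
By \eqref{eq:averages}, $\int_0^hg_\pm\le0$ for $h\le M\eps$. This extends to
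all $h$, because $|u-p|\le M$ gives $g_\pm\le0$ a.e.\ on $(M\eps,\infty)$.
Lemma~\ref{lem:abel} yields
$\pm\big(\W_\pm[u](t_0,x_0)-p\big)\le\omega_\pm(\eps)$. With \eqref{eq:V} and
$0\le p\le M$, we obtain
\begin{equation}\label{eq:velocity}
f(p)-p\,v(t_0,x_0)=p\big(V(p,p)-v(t_0,x_0)\big)\le M\Lambda\,\omega(\eps).
\end{equation}

\item \textit{Following the characteristic:}
Suppose that $t_0>0$. Let $X$ be the characteristic through $(t_0,x_0)$, and
define the $C^1$ function
\[
\phi(t,y)\coloneqq-\frac{(X(t)-y)^2}{2\eps}-\lambda t
-\delta\Big(\sqrt{1+y^2}+\frac1{T-t}\Big).
\]
By Lemma~\ref{lem:char}(a), $\Psi(t,X(t),y)=U(t_0,x_0)+(\phi-Q)(t,y)$. Hence
$\phi-Q$ is maximal at $(t_0,y_0)$. At this point,
$\partial_t\phi<-p\,v(t_0,x_0)-\lambda$ and $|\partial_y\phi-p|\le\delta$.
Lemma~\ref{lem:contact} and \eqref{eq:velocity} give the contradiction
\[
0\le\partial_t\phi+f(\partial_y\phi)
<-p\,v(t_0,x_0)-\lambda+f(p)+L\delta\le0 .
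\]

\item \textit{Conclusion:}
Therefore $t_0=0$, and for all $t<T$ and $x\in\R$,
\[
\Psi(t,x,x)\le\Psi(0,x_0,y_0)\le M|x_0-y_0|-\frac{(x_0-y_0)^2}{2\eps}
\le\frac{M^2\eps}2 .
\]
Letting $\delta\to0$ gives the upper bound for $t<T$. It extends to $t=T$ by
continuity.\qedhere
\end{enumerate}
\end{proof}

The theorem of Keimer and Pflug \cite[Thm.~4.5]{KP26} follows.

\begin{theo}[nonlocal approximation principle]\label{theo:main}
Let $q_0$, $V$, $f$, and each pair of kernels $\kappa^k_\pm$, $k\in\N$, satisfy
Assumption~\ref{ass:general}. Suppose that $\kappa^k_-$ and $\kappa^k_+$,
extended by zero, converge to $\delta_0$ in $\mathcal D'(\R)$. Let $q^k$ be a
weak solution of \eqref{eq:nonlocal} with these kernels, let $\W^k_\pm$ be the
corresponding averages, and let $q$ be the entropy solution of \eqref{eq:local}.
Then
\[
q^k,\ \W^k_-[q^k],\ \W^k_+[q^k]\ \overset{*}{\rightharpoonup}\ q
\qquad\text{in }L^\infty((0,T)\times\R)\text{ as }k\to\infty .
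\]
Moreover, the primitives $Q^k$ of $q^k$ converge to $Q$ uniformly on
$[0,T]\times\R$.
\end{theo}
\begin{proof}
The kernels have unit mass, so testing with a cutoff near $0$ shows that
$\int_r^\infty\kappa^k_\pm\to0$ for every $r>0$. Hence
\begin{equation}\label{eq:concentration}
\int_0^\infty\kappa^k_\pm(z)g(z)\dd z\to0
\qquad\text{for every bounded continuous $g$ with }g(0)=0 .
\end{equation}
With $g(z)=\min\{M,z/\eps\}$, Lemma~\ref{lem:comparison} gives
$\limsup_k\|Q^k-Q\|_{L^\infty}\le M^2\eps/2$ for every $\eps>0$. So $Q^k\to Q$
uniformly, and $q^k=\partial_xQ^k\to\partial_xQ=q$ in distributions. Since
$0\le q^k\le M$ and test functions are dense in $L^1$, the convergence is
weak-star.

Finally, for $\varphi\in L^1((0,T)\times\R)$, Fubini's theorem gives
\[
\Big|\iint\big(\W^k_\pm[q^k]-q^k\big)\varphi\dd x\dd t\Big|
\le M\int_0^\infty\kappa^k_\pm(z)\,
\|\varphi(\cdot,\cdot\mp z)-\varphi\|_{L^1}\dd z .
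\]
The right-hand side tends to zero by \eqref{eq:concentration} and the continuity
of translations in $L^1$.
\end{proof}

\begin{rem}[sign-unrestricted data]
As observed in \cite[Thm.~4.7]{KP26}, a shift removes the sign condition. If
$q_0\ge m$ for some $m\in\R$, then $q-m$ is the entropy solution for the datum
$q_0-m$ and the flux $f(\cdot+m)-f(m)$. Theorem~\ref{theo:main} applies to it
whenever $sV(s,s)=f(s+m)-f(m)$.
\end{rem}

\section{Rate of Convergence for General Fluxes}\label{sec:rate}
A square-root rate is given in \cite[Thm.~5.4]{KP26} for convex or concave $f$.
Optimizing \eqref{eq:comparison} in $\eps$ gives this rate for every flux
allowed by Assumption~\ref{ass:general}.

\begin{theo}[rate of convergence]\label{theo:rate}
In the setting of Theorem~\ref{theo:main}, let
\[
\mu_k\coloneqq\int_0^\infty\min\{1,z\}\,(\kappa^k_-+\kappa^k_+)(z)\dd z .
\]
Then $\mu_k\to0$, and whenever $2TM\Lambda\mu_k\le1$,
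\[
\|Q^k-Q\|_{L^\infty((0,T)\times\R)}\le\big(2TM^3\Lambda\,\mu_k\big)^{1/2}.
\]
For these $k$, all $t\in[0,T]$, and all $\varphi\in W^{1,1}(\R)$,
\[
\Big|\int_\R(q^k-q)(t,x)\,\varphi(x)\dd x\Big|
\le\big(2TM^3\Lambda\,\mu_k\big)^{1/2}\|\varphi'\|_{L^1(\R)} .
\]
\end{theo}
\begin{proof}
By \eqref{eq:concentration}, $\mu_k\to0$. If $M\eps\le1$, then
$\min\{M,z/\eps\}\le\min\{1,z\}/\eps$, and \eqref{eq:comparison} gives
\[
\|Q^k-Q\|_{L^\infty}\le\frac{M^2\eps}{2}+\frac{TM\Lambda\mu_k}{\eps}.
\]
If $M\Lambda=0$, let $\eps\to0$. Otherwise take
$\eps=(2T\Lambda\mu_k/M)^{1/2}$, which satisfies $M\eps\le1$ by hypothesis. The
second estimate follows from the first by integration by parts.
\end{proof}

\end{document}
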